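\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PPM}{\mathrm{PPM}}
\newcommand{\Won}{W_{\mathsf{online}}}
\newcommand{\Wopt}{W_{\mathsf{opt}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Online Buffer Sharing in Shared-Memory Switches:\\ Posted Prices and the Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online buffer sharing without preemption. A switch with $n$ output ports stores packets in a common buffer of size $B$. It must accept or reject each packet on arrival, and the goal is to maximize throughput. The Harmonic policy of Kesselman and Mansour (2004) is $(\ln n+2)$-competitive, while their lower bound for deterministic policies is $\Omega(\log n/\log\log n)$. We close this gap, including the leading constant. With $N=\min\{n,B\}$, the optimal competitive ratio is $(1+o(1))\ln N/\ln\ln N$, for deterministic and randomized policies alike. It is achieved by a posted-price rule that depends only on the current queue lengths. For large buffers the rule improves on $\ln n+2$ at every $n\geq2$, for example from $6.85$ to $4.97$ at $128$ ports. When packets have values in $[1,\theta]$ and $\ln\theta=o(\ln\ln N)$, the optimal ratio is $(1+o(1))(1+\ln\theta)\ln N/\ln\ln N$.
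\end{abstract}

\section{Introduction}
The output ports of a network switch commonly share one memory. Sharing lets a congested port borrow space that other ports do not need, but it also lets that port crowd the others out. In most switches a stored packet cannot be evicted, so the only control is an admission rule \cite{DT,Credence}.

In this paper, we study admission rules under worst-case traffic. Each packet is destined for one of $n$ ports, and each port sends one packet per time slot. At most $B$ packets can wait in total. The switch decides on every packet without knowing later arrivals, and its throughput is compared with the best throughput in hindsight.

The difficulty is that all packets are worth the same but occupy the memory for very different times. A packet at the end of a long queue holds its cell while many packets could have passed through that cell to idle ports. A policy that admits such packets freely has no room when traffic spreads over more ports. A policy that refuses them loses most of every burst when traffic stays on a few ports. The known upper and lower bounds on the best compromise have differed by a factor of order $\log\log n$ for more than twenty years. We determine the optimal ratio asymptotically by charging each packet a price for the memory that it will occupy.

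\subsection{Related Work}
The competitive analysis of shared-memory switches began with Hahne, Kesselman and Mansour \cite{HKM}; see also \cite{AKM} and the survey \cite{Survey}. If stored packets may be evicted, Longest Queue Drop is $2$-competitive \cite{HKM}, and its ratio is in fact below $2$ \cite{LQD}.

The closest earlier work is that of Kesselman and Mansour \cite{KM}, who treated the model without eviction. Their Harmonic policy gives the $k$-th longest queue roughly a $1/(k\ln n)$ share of the buffer and is $(\ln n+2)$-competitive. They also proved a lower bound of $\Omega(\log n/\log\log n)$ for deterministic policies. Addanki et al.\ \cite{Simple} recently simplified the policy and its analysis, and to our knowledge $\ln n+2$ has remained the best upper bound. For a single port with packet values in $[1,\theta]$, the optimal ratio for large buffers is $\ln\theta+O(1)$ \cite{AMZ,AM}.

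Our posted-price formulation follows the work of Tan, Leon-Garcia, Wu and Tsang \cite{Tan} on online combinatorial auctions, which belongs to the online primal-dual line of \cite{AAP,BN}. They post a price that depends on utilization, and turn the primal-dual argument into a condition on an unknown pricing function. For power costs, a characteristic polynomial identifies the extremal solution. Their lower bound presents ever more attractive groups of customers and may stop at any point. We state our results in a similar form, but their theorems do not apply here, because the time for which a packet holds memory depends on the policy's own earlier decisions.

We also borrow three devices. Counting the packets that the optimum sends while the online queue is empty goes back to \cite{HKM,KM}. Overloading geometrically growing groups of ports is the idea behind the lower bound of \cite{KM}. The distribution of packet values in our lower bound is the one used for one-way trading \cite{EFKT}.

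\subsection{Major Contributions}
We design a deterministic posted-price mechanism (PPM) for packet admission and prove that it is asymptotically optimal. Its rule is simple. A packet that finds $q\geq1$ packets in its queue is admitted if fewer than $C$ stored packets are due to leave within the next $Tq$ slots, where $C$ and $T$ are constants. Our results are as follows.
\begin{itemize}
\item The optimal competitive ratio is $(1+o(1))\ln N/\ln\ln N$, where $N=\min\{n,B\}$ (Theorem \ref{thm:main}). The upper bound improves on $\ln n+2$ by an unbounded factor. The lower bound has the sharp constant and holds for randomized policies.
\item For fixed $n$ and large $B$, the ratio of our policy tends to $\min_{\lambda\geq0}\{1+\cosh\lambda+\ln n/(1+\lambda)\}$ or less (Theorem \ref{thm:fixed}). The choice $\lambda=0$ gives $\ln n+2$, and it is not the minimizer for any $n\geq2$.
\item Packet values in $[1,\theta]$ multiply the optimal ratio by $(1+o(1))(1+\ln\theta)$, provided that $\ln\theta=o(\ln\ln N)$ (Corollary \ref{cor:values}).
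\end{itemize}

\section{The Basic Buffer Sharing Model}
This section describes the switch, states our assumptions and defines the competitive ratio.

\subsection{The Basic Model}
The switch has $n$ output ports, each with a first-in-first-out queue. The queues share a buffer that holds $B$ packets. Time is divided into slots, and each slot has two phases. In the \emph{arrival phase}, packets arrive one at a time, each labelled with a port. The policy either rejects the packet or appends it to the queue of that port, subject to the buffer limit. In the \emph{transmission phase}, every nonempty queue sends its first packet.

We write $q_j$ for the current length of queue $j$. The \emph{position} of a stored packet is its rank in its queue, counted from $1$. A packet at position $k$ during the arrival phase of slot $t$ is sent in slot $t+k-1$.

\subsection{Assumptions}
\begin{assumption}
Decisions are final. A rejected packet is lost, and an accepted packet stays in the buffer until it is sent.
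\end{assumption}

\begin{assumption}
The arrival sequence is finite and does not depend on the random choices of the policy. It is otherwise arbitrary.
\end{assumption}

These are the usual assumptions for this problem. In particular, we do not limit the number of arrivals per slot. Appendix \ref{app:rate} shows that Theorem \ref{thm:main} also holds when at most $n$ packets may arrive per slot.

\subsection{Competitive Analysis}
The \emph{setup} $(n,B)$ is known to the policy, and we write $N\triangleq\min\{n,B\}$. The \emph{arrival instance} $\mathcal A$ is revealed over time. Let $\mathcal A_{j,t}$ be the set of packets that arrive for port $j$ in slot $t$. The offline throughput is
\begin{align*}
\Wopt(\mathcal A)=\ &\text{maximize} && \sum\nolimits_{e\in\mathcal A}x_e\\
&\text{subject to} && o_j(t)=(o_j(t-1)-1)^++\sum\nolimits_{e\in\mathcal A_{j,t}}x_e,\quad\forall j,t,\\
& && \sum\nolimits_j o_j(t)\leq B,\quad\forall t,\\
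& && x_e\in\{0,1\},\quad\forall e,
\end{align*}
where $o_j(0)=0$, and $o_j(t)$ is the length of the offline queue $j$ after the arrival phase of slot $t$.

Let $\Won(\mathcal A)$ be the number of packets accepted by an online policy. The policy is \emph{$\alpha$-competitive} if there is a constant $c$ such that
\[
\E[\Won(\mathcal A)]\geq\frac1\alpha\Wopt(\mathcal A)-c\qquad\text{for all }\mathcal A.
\]
The \emph{optimal competitive ratio} $\alpha_*(n,B)$ is the infimum of such $\alpha$ over all randomized policies. All our upper bounds are deterministic and have $c=0$.

\section{PPM and Structural Results}
We now introduce the mechanism $\PPM_\phi$. We give a sufficient condition for it to be $\alpha$-competitive, and a necessary condition that applies to every policy. We then solve for the best pricing function.

\subsection{$\PPM_\phi$: An Overview}
\begin{definition}
A \emph{pricing function} is a bounded, concave, nondecreasing function $\phi$ on $[0,\infty)$ with $\phi(u)=u$ for $u\in[0,1]$. We write
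\[
\overline\phi\triangleq\sup_u\phi(u),\qquad I(\phi)\triangleq\int_1^\infty\frac{\phi(u)}{u^2}\,du .
\]
\end{definition}

Algorithm \ref{alg} treats each packet as a customer with value $1$. Every queue contributes to the price, and $\phi$ determines how much a queue contributes, given its length relative to the queue being joined. The \emph{budget} $C>0$ sets the scale of all prices.

\begin{algorithm}[h]
\caption{Posted-price admission $\PPM_\phi$ with budget $C$}\label{alg}
\begin{algorithmic}[1]
\WHILE{a packet arrives, say for port $i$}
\STATE Let $q=q_i$ and post the price
\[
p=\frac1C\sum_{j=1}^n q\,\phi\Big(\frac{q_j}{q}\Big)\ \text{ if }q\geq1,\qquad
p=\frac1C\,\big|\{j:q_j\geq1\}\big|\ \text{ if }q=0.
\]
\STATE Accept the packet if $p<1$, and reject it otherwise.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The mechanism never tests whether the buffer is full. The conditions below ensure that the prices alone keep the occupancy within $B$.

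\subsection{Conditions for a Policy to Be $\alpha$-Competitive}
\begin{theorem}\label{thm:conditions}
Given a setup $(n,B)$, we have:
\begin{itemize}
\item \textbf{Sufficiency.} Let $\kappa\geq1$, $C>0$ and $M=\min\{n,C+1\}$. Suppose that a pricing function $\phi$ satisfies the \emph{port condition}
\begin{equation}\label{eq:port}
\int_1^\tau\min\{u,s\}\,ds\geq(\tau-\kappa)\,\phi(u),\qquad\forall u\geq0,\ \tau\geq1,
\end{equation}
and the \emph{buffer condition}
\begin{equation}\label{eq:buffer}
(C+1)\big(1+\ln(M\overline\phi)\big)+M\overline\phi\leq B\cdot I(\phi).
\end{equation}
Then $\PPM_\phi$ never holds more than $B$ packets, and it is $(\kappa+B/C)$-competitive.
\item \textbf{Necessity.} If some randomized online policy is $\alpha$-competitive, then
\[
\alpha\geq L\cdot\frac{m-1}{m+1}
\]
for all integers $L\geq1$ and $m\geq2$ such that $(2m^2L+1)^L\leq N$.
\end{itemize}
\end{theorem}
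\begin{proof}
Sufficiency follows from a primal-dual argument with one price for the buffer in each slot and one for each port in each slot. It is proved in Appendix \ref{app:suff}. Necessity is proved in Appendix \ref{app:nec}.
\end{proof}

(\textbf{Intuition of Theorem \ref{thm:conditions}}) Take $\phi(u)=\min\{u,T\}$. Then $Cp$ counts the stored packets that will leave within $Tq$ slots. Suppose that the policy rejects a packet and the optimum accepts it. The optimum may send this packet within $Tq$ slots. The port can send only $Tq$ packets in that time, and the policy already holds $q$ for it, so such packets cost a factor of at most $T$. Otherwise the optimum stores the packet while the policy sends $C$ others. It can store only $B$ packets at once, so these cost a factor $B/C$.

On the other hand, the positions in any range $(x,Tx]$ hold at most about $C$ packets, and about $\ln N/\ln T$ such ranges matter. We can therefore afford $B/C\approx\ln N/\ln T$, and the ratio is at most about $T+\ln N/\ln T$.

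(\textbf{Levels of Bursts}) The lower bound forces the same trade-off. It sends bursts of $B$ packets to a group of ports, and at a random moment it moves to a group that is $\rho$ times larger. The policy cannot tell which burst is the last one of its group. So it has to accept about $B/\alpha$ packets from that burst, as it does from the others. If $\rho$ is somewhat larger than $\alpha$, most of these packets are still stored when the instance ends. There are about $\ln N/\ln\rho$ groups, which gives $\alpha\gtrsim\ln N/\ln\alpha$.

\subsection{Structural Analysis for Optimal Design}
For a given $\kappa$, we want $I(\phi)$ to be large, since this allows a large budget. The port condition turns out to have a largest solution. Define the \emph{characteristic polynomial}
\[
P_\kappa(x)\triangleq x^2-2\kappa x+1 .
\]

\begin{proposition}\label{prop:design}
Let $\kappa\geq1$, let $T$ be the larger root of $P_\kappa$, and let $\phi_T(u)\triangleq\min\{u,T\}$. A pricing function $\phi$ satisfies \eqref{eq:port} if and only if $\phi\leq\phi_T$.
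\end{proposition}
\begin{proof}
Suppose that \eqref{eq:port} holds. Taking $\tau=\overline\phi$ and $u\to\infty$ gives $(\overline\phi^{\,2}-1)/2\geq(\overline\phi-\kappa)\overline\phi$, that is, $P_\kappa(\overline\phi)\leq0$. Hence $\overline\phi\leq T$. Concavity gives $\phi(u)\leq u$, so $\phi\leq\phi_T$.

Conversely, we have $\min\{u,s\}\geq\phi_T(u)\min\{1,s/T\}$, and therefore
\[
\int_1^\tau\min\{u,s\}\,ds\geq\phi_T(u)\Big(\tau-1-\frac{(T-1)^2}{2T}\Big)=(\tau-\kappa)\,\phi_T(u).
\]
This proves \eqref{eq:port} for every $\phi\leq\phi_T$ when $\tau\geq\kappa$. When $\tau<\kappa$, the right-hand side of \eqref{eq:port} is not positive.
\end{proof}

Write $T=e^\lambda$ with $\lambda\geq0$. Then $\kappa=\cosh\lambda$ and $I(\phi_T)=1+\lambda$. Theorem \ref{thm:conditions} now takes the following form.

\begin{corollary}\label{cor:design}
Let $T=e^\lambda\geq1$, $C>0$ and $M=\min\{n,C+1\}$. If
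\begin{equation}\label{eq:bufferT}
(C+1)(1+\lambda+\ln M)+MT\leq(1+\lambda)B,
\end{equation}
then $\PPM_{\phi_T}$ is feasible and $(\cosh\lambda+B/C)$-competitive.
\end{corollary}

\section{Optimal Competitive Ratios}
It remains to choose $T$ and $C$. We do this first for large switches, and then for a fixed number of ports.

\subsection{Large Switches}
\begin{theorem}\label{thm:main}
As $N=\min\{n,B\}\to\infty$,
\[
\alpha_*(n,B)=\frac{\ln N}{\ln\ln N}\left(1+O\Big(\frac{\ln\ln\ln N}{\ln\ln N}\Big)\right).
\]
The upper bound is achieved by the deterministic policy $\PPM_{\phi_T}$ with $T=\ln N/(\ln\ln N)^2$.
\end{theorem}
\begin{proof}
For the upper bound, let $\lambda=\ln T=\ln\ln N-2\ln\ln\ln N$ and put
\[
\beta=1+\frac{\ln N+T}{1+\lambda},\qquad C=\frac B\beta-1 .
\]
For large $N$ we have $C>0$, because $B\geq N$. Since $C+1\leq B$, we have $M\leq N$. Also $M\leq C+1$. The left-hand side of \eqref{eq:bufferT} is thus at most $(C+1)(1+\lambda)\beta=(1+\lambda)B$. By Corollary \ref{cor:design}, the ratio is at most
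\[
T+\frac{\beta}{1-\beta/N},
\]
which has the stated form.

For the lower bound, take $m=\lceil\ln\ln N\rceil$ and $L=\lfloor\ln N/\ln(4m^2\ln N)\rfloor$. For large $N$ we have $1\leq L\leq\ln N$, so $(2m^2L+1)^L\leq(4m^2\ln N)^L\leq N$. Theorem \ref{thm:conditions} gives $\alpha_*(n,B)\geq L(1-2/m)$. Finally, $\ln(4m^2\ln N)=\ln\ln N+O(\ln\ln\ln N)$.
\end{proof}

\subsection{Case Study: A Fixed Number of Ports}
\begin{theorem}\label{thm:fixed}
Let $T=e^\lambda\geq1$ and $\beta=1+\ln n/(1+\lambda)$, and suppose that $B>nT+\beta$. Then $\PPM_{\phi_T}$ with budget $C=(B-nT)/\beta-1$ has competitive ratio at most
\[
\cosh\lambda+\frac{\beta B}{B-nT-\beta}.
\]
Consequently, for every $n\geq2$,
\begin{equation}\label{eq:limit}
\limsup_{B\to\infty}\alpha_*(n,B)\leq\min_{\lambda\geq0}\Big\{1+\cosh\lambda+\frac{\ln n}{1+\lambda}\Big\}<\ln n+2 .
\end{equation}
The minimizer is the unique positive root of $(1+\lambda)^2\sinh\lambda=\ln n$.
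\end{theorem}
\begin{proof}
Since $M\leq n$, the left-hand side of \eqref{eq:bufferT} is at most $(1+\lambda)(B-nT)+nT\leq(1+\lambda)B$. So Corollary \ref{cor:design} applies. The function minimized in \eqref{eq:limit} is strictly convex and equals $\ln n+2$ at $\lambda=0$. Its derivative is $\sinh\lambda-\ln n/(1+\lambda)^2$, which is negative at $\lambda=0$ and eventually positive.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Number of ports $n$ & 8 & 32 & 128 & 512\\
\midrule
Harmonic \cite{KM} & 4.08 & 5.47 & 6.85 & 8.24\\
$\PPM_{\phi_T}$ & 3.48 & 4.26 & 4.97 & 5.64\\
Parameter $\lambda=\ln T$ & 0.68 & 0.87 & 1.01 & 1.13\\
\bottomrule
\end{tabular}
\caption{Guaranteed competitive ratios for large buffers. The row for $\PPM_{\phi_T}$ evaluates \eqref{eq:limit}.}
\label{tab}
\end{table}

\subsection{Discussion of Structural Properties}
(\textbf{The Double Root}) At $\kappa=1$, the characteristic polynomial has the double root $T=1$. The $k$-th longest queue is then limited to about $C/k$ packets, and we recover the behaviour and the guarantee of Harmonic. Moving away from the double root costs only $\cosh\lambda-1\approx\lambda^2/2$ at the ports, but saves about $\lambda\ln n$ at the buffer. This is why the bound improves for every $n\geq2$, as Table \ref{tab} illustrates.

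(\textbf{Pricing at a Multiple of the Waiting Time}) The best pricing function looks $T$ times further ahead than the packet will wait. Even the fixed choice $T=2$, which compares $\sum_j\min\{q_j,2q_i\}$ with a constant, gives a ratio below $0.6\ln n+2.26$ for large buffers.

\section{Extensions: Packets with Values}
We now allow packets to differ in value.

\subsection{The General Model}
Each packet has a value $v\in[1,\theta]$, which is revealed on arrival, and $\theta$ is known. Both $\Won$ and $\Wopt$ now denote the total value accepted. Let $\alpha_*(n,B,\theta)$ be the optimal competitive ratio.

Fix an integer $T\geq2$ and a budget $C>0$. If a packet finds $q$ packets in its queue, its \emph{window} consists of the positions $1,\dots,\max\{1,Tq\}$ of all queues. The mechanism $\PPM_{T,C}$ posts the price
\[
p=\frac1C\cdot\big(\text{total value of the packets in the window}\big)
\]
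and accepts the packet if $v>p$. For $\theta=1$, this is $\PPM_{\phi_T}$.

\subsection{Generalization of Theorem \ref{thm:conditions}}
\begin{theorem}\label{thm:values}
Given a setup $(n,B,\theta)$, we have:
\begin{itemize}
\item \textbf{Sufficiency.} If
\begin{equation}\label{eq:bufferV}
(C+2)(1+\ln\theta)\big(2+\log_T(2N)\big)\leq B,
\end{equation}
then $\PPM_{T,C}$ never holds more than $B$ packets, and it is $(1+\theta T+B/C)$-competitive.
\item \textbf{Necessity.} If some randomized online policy is $\alpha$-competitive, then
\[
\alpha\geq(1+\ln\theta)\,L\cdot\frac{m-1}{m+1}
\]
for all integers $L\geq1$ and $m\geq2$ such that $(\lceil2\theta m^2L\rceil+1)^L\leq N$.
\end{itemize}
\end{theorem}
\begin{proof}
Necessity is proved in Appendix \ref{app:nec} and sufficiency in Appendix \ref{app:values}. The new ingredient is that, within one range of positions, the price grows essentially at least as fast as the solution of $\psi'=\max\{1,\psi\}$, $\psi(0)=0$, where the argument is the load in units of $C$. This solution reaches $\theta$ at load $1+\ln\theta$. It plays the role of the capacity-limited boundary value problem in \cite{Tan}, and of the threshold function for online knapsack \cite{ZCL}.
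\end{proof}

\begin{corollary}\label{cor:values}
If $N\to\infty$ and $\ln\theta=o(\ln\ln N)$, then
\[
\alpha_*(n,B,\theta)=(1+o(1))\,(1+\ln\theta)\,\frac{\ln N}{\ln\ln N}.
\]
\end{corollary}
\begin{proof}
Take $T=\lfloor\ln N/(\theta(\ln\ln N)^2)\rfloor$, and choose $C$ so that \eqref{eq:bufferV} is an equality. Then $\ln T=(1-o(1))\ln\ln N$ and $\theta T=o(\ln N/\ln\ln N)$. Also $C\to\infty$, because $B\geq N$. This gives the upper bound. For the lower bound, take $m=\lceil\ln\ln N\rceil$ and $L=\lfloor\ln N/\ln(4\theta m^2\ln N)\rfloor$, as in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Conclusion}
We determined the asymptotically optimal competitive ratio of buffer sharing without preemption. It is $(1+o(1))\ln N/\ln\ln N$, a deterministic posted-price rule achieves it, and randomization does not improve the leading term. The same rule improves on the Harmonic guarantee for every number of ports when the buffer is large. Our bounds do not determine the exact ratio for a fixed $n$ or the second-order term in Theorem \ref{thm:main}. The sharp ratio for wider value ranges than those of Corollary \ref{cor:values} also remains open.

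\appendix

\section{Proof of Sufficiency in Theorem \ref{thm:conditions}}\label{app:suff}
We run Algorithm \ref{alg} with no limit on the buffer, so every rejection has $p\geq1$. We first show that the occupancy stays within $B$, and then bound the offline throughput.

\subsection{The Buffer Never Overflows}
A pricing function is concave, has $\phi(0)=0$ and has slope $1$ at the origin. Hence $\phi$ is $1$-Lipschitz, and $x\mapsto x\,\phi(a/x)$ is nondecreasing in $x>0$ for every $a\geq0$.

\begin{lemma}\label{lem:state}
At every moment, at most $M$ queues are nonempty and every queue is shorter than $C+1$. Moreover, for every integer $y\geq1$,
\begin{equation}\label{eq:state}
\sum_{j:\,q_j>y}\phi\Big(\frac{q_j}{y}\Big)\leq\min\Big\{\frac{C+1}{y},\ M\overline\phi\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
An empty queue accepts a packet only if fewer than $C$ queues are nonempty. This gives the first claim, and with it the bound $M\overline\phi$ in \eqref{eq:state}. A queue of length $q\geq1$ contributes $q\phi(1)/C=q/C$ to its own price, so it accepts only if $q<C$. This gives the second claim.

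Now let $J=\{j:q_j>y\}$ be nonempty. Consider the last packet of each queue in $J$, and let $i$ be the queue whose last packet was accepted most recently. Let $q'_j$ denote the queue lengths just before that acceptance. Positions never increase. Hence $q'_j\geq q_j$ for $j\in J\setminus\{i\}$, and $q'_i\geq q_i-1\geq y$. Since the packet was accepted,
\[
C>\sum_{j}q'_i\,\phi\Big(\frac{q'_j}{q'_i}\Big)\geq\sum_{j\in J}y\,\phi\Big(\frac{q'_j}{y}\Big)\geq\sum_{j\in J}y\,\phi\Big(\frac{q_j}{y}\Big)-1 .
\]
Dividing by $y$ completes the proof.
\end{proof}

The function $y\mapsto\phi(q/y)$ is nonincreasing. So for every integer $q\geq1$,
\[
\sum_{y=1}^{q-1}\phi\Big(\frac qy\Big)\geq\int_1^q\phi\Big(\frac qy\Big)dy\geq\int_0^q\phi\Big(\frac qy\Big)dy-\overline\phi=q\,I(\phi)-\overline\phi .
\]
We sum this over the nonempty queues, exchange the order of summation, and apply Lemma \ref{lem:state}. The right-hand side of \eqref{eq:state} is nonincreasing in $y$, and only $y<C+1$ occurs. Therefore
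\[
I(\phi)\sum_jq_j-M\overline\phi\leq\int_0^{C+1}\min\Big\{\frac{C+1}{y},\ M\overline\phi\Big\}dy=(C+1)\big(1+\ln(M\overline\phi)\big).
\]
The buffer condition \eqref{eq:buffer} now gives $\sum_jq_j\leq B$.

\subsection{Primal-Dual Analysis}
Fix an optimal offline solution. Define the price of the buffer in slot $r$ by
\[
\pi(r)\triangleq\frac1C\cdot\big(\text{number of packets sent by the policy in slot }r\big),
\]
and write $\pi[t,s]=\sum_{r=t}^s\pi(r)$. Note that $\sum_r\pi(r)=\Won/C$.

Call a pair $(i,s)$ \emph{extra} if port $i$ sends a packet in slot $s$ in the offline solution but not under the policy. Let $X$ be the set of extra pairs. Then
\begin{equation}\label{eq:extra}
\Wopt\leq\Won+|X| .
\end{equation}

Let $d_i$ be the positive part of the offline length of queue $i$ minus its online length. It is initially zero and can increase only when the policy rejects a packet for port $i$. It decreases by exactly one in the transmission phase of each extra pair $(i,s)$. In particular, every extra pair $(i,s)$ is preceded by a rejection at port $i$. Let $t(i,s)\leq s$ be the last slot, up to $s$, that contains such a rejection. We call $[t(i,s),s]$ the \emph{interval} of the pair.

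\begin{lemma}\label{lem:buffer}
$\displaystyle\sum_{(i,s)\in X}\pi[t(i,s),s]\leq\frac BC\,\Won$.
\end{lemma}
\begin{proof}
Fix a slot $r$ and a port $i$, and consider the extra pairs of port $i$ whose intervals contain $r$. No packet for port $i$ is rejected between the end of the arrival phase of slot $r$ and the last of these pairs. During this time $d_i$ does not increase, and each of the pairs decreases it by one. So there are at most $o_i(r)$ such pairs. Summing over $i$, slot $r$ lies in at most $B$ intervals. The sum in the lemma is thus at most $B\sum_r\pi(r)$.
\end{proof}

\begin{lemma}\label{lem:port}
$\displaystyle\sum_{(i,s)\in X}\big(1-\pi[t(i,s),s]\big)^+\leq(\kappa-1)\,\Won$.
\end{lemma}
\begin{proof}
Group the extra pairs by their port $i$ and by the slot $t=t(i,s)$. Fix a nonempty group and a rejection at port $i$ in slot $t$. Let $q_1,\dots,q_n$ be the queue lengths at this rejection. Put $q=q_i$ and
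\[
F(x)\triangleq\sum_j\min\{q_j,x\}.
\]
For every integer $k\geq1$, the policy sends at least $F(k)$ packets in the slots $t,\dots,t+k-1$. Also, its port $i$ is busy in the first $q$ of these slots. So each pair in the group has $s=t+k-1$ for a different $k\geq q+1$, and the group contributes at most
\[
\sum_{k\geq q+1}\Big(1-\frac{F(k)}{C}\Big)^+ .
\]
We claim that this is at most $(\kappa-1)q$. If $q=0$, the rejection means that $F(1)\geq C$, and the sum vanishes. Let $q\geq1$. Since $F$ is nondecreasing, the sum is at most
\[
\int_q^\infty\Big(1-\frac{F(x)}{C}\Big)^+dx=\sup_{\tau\geq1}\int_q^{\tau q}\Big(1-\frac{F(x)}{C}\Big)dx .
\]
For $\tau\leq\kappa$, the last integral is at most $(\kappa-1)q$. For $\tau>\kappa$, the port condition \eqref{eq:port} and $p\geq1$ give
\[
\frac1C\int_q^{\tau q}F(x)\,dx=\frac{q^2}{C}\sum_j\int_1^\tau\min\Big\{\frac{q_j}{q},z\Big\}dz\geq(\tau-\kappa)\,q\,p\geq(\tau-\kappa)\,q .
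\]
The integral is then at most $(\tau-1)q-(\tau-\kappa)q=(\kappa-1)q$. This proves the claim.

Charge the group to the $q$ packets stored in queue $i$ at the rejection, $\kappa-1$ to each. Consider two nonempty groups of the same port, with slots $t<t'$. The first contains a pair $(i,s)$ with $t\leq s<t'$, and the online queue $i$ is empty in slot $s$. So the two groups are charged to disjoint sets of packets, and the lemma follows.
\end{proof}

Every real $a$ satisfies $1\leq a+(1-a)^+$. Adding Lemmas \ref{lem:buffer} and \ref{lem:port} therefore gives $|X|\leq(\kappa-1+B/C)\Won$. By \eqref{eq:extra}, $\Wopt\leq(\kappa+B/C)\Won$. This completes the proof of sufficiency. \qed

\section{Proof of Necessity in Theorems \ref{thm:conditions} and \ref{thm:values}}\label{app:nec}
We treat a general $\theta\geq1$. The case $\theta=1$ is the statement in Theorem \ref{thm:conditions}.

\subsection{The Arrival Instance}
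Let $\rho=\lceil2\theta m^2L\rceil+1$, so that $\rho^L\leq N$. The instance has levels $j=1,\dots,L$. Level $j$ uses its own set of $k_j=\rho^{j-1}$ ports, which is possible because $\sum_jk_j\leq\rho^L\leq n$. Put $g_j=\lceil B/k_j\rceil$. Since $k_j\leq B$, we have $g_j\leq2B/k_j$.

If $\theta=1$, let $V=v_0=1$. Otherwise fix an integer $H\geq1$, let $v_h=\theta^{h/H}$ for $0\leq h\leq H$, and let $V$ take these values with $\Pr[V\geq v_h]=1/v_h$. Write $\mu=\E[V]\geq1$. For $\theta>1$ we have $\mu=1+H(1-\theta^{-1/H})$, which tends to $1+\ln\theta$ as $H\to\infty$.

A \emph{burst} of level $j$ takes place within one slot and uses fresh randomness.
\begin{enumerate}
\item Draw $V$. For each $v_h\leq V$, in increasing order, present a group of $B$ packets of value $v_h$. The group is spread over the ports of level $j$, with at most $g_j$ packets per port.
\item If $V=\theta$, declare the burst \emph{final} with probability $1/m$. In all other cases it is not final.
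\end{enumerate}
The instance starts with a burst of level $1$. A burst of level $j$ that is not final is followed, $g_j$ slots later, by another burst of level $j$. A final burst of level $j<L$ is followed in the next slot by a burst of level $j+1$. The instance ends with the final burst of level $L$.

Each burst is final with probability $1/(\theta m)$. So the number $Z_j$ of bursts of level $j$ is geometric with mean $\theta m$.

\subsection{Offline and Online Values}
(\textbf{Offline}) Accept the last group of every burst that is not final, and nothing else. These $B$ packets leave before the next burst, so the solution is feasible. The expected value gained from one burst is $B(\mu-1/m)$. By Wald's identity,
\begin{equation}\label{eq:off}
\E[\Wopt]\geq L\,\theta m\,B\Big(\mu-\frac1m\Big).
\end{equation}

(\textbf{Online}) Let $Y$ be the number of packets that the policy accepts from final bursts. When a packet of value $v$ arrives, all that the policy knows about the current burst is that $V\geq v$. The conditional probability that this burst is final is therefore $v/(\theta m)$, whatever the policy decides. Summing over all packets gives
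\begin{equation}\label{eq:identity}
\E[Y]=\frac{\E[\Won]}{\theta m}.
\end{equation}

Consider the moment just after the last packet of the instance has been processed. At most $B$ of the $Y$ packets are in the buffer, and the others have been sent. At most $\sum_{l>j}Z_lg_l$ transmission phases have passed since the final burst of level $j$, and in each of them the ports of level $j$ sent at most $k_j$ packets. Hence
\begin{equation}\label{eq:drain}
\E[Y]\leq B+\theta m\sum_{j<l}k_jg_l\leq B+2\theta mB\sum_{j<l}\rho^{\,j-l}\leq B+\frac{2\theta mLB}{\rho-1}\leq B\Big(1+\frac1m\Big).
\end{equation}
Together with \eqref{eq:identity}, this gives $\E[\Won]\leq\theta mB(1+1/m)$.

This bound uses only the buffer limit, so it holds whatever the state of the policy when the instance starts. We may thus concatenate many independent copies of the instance, which makes the additive constant $c$ negligible. An $\alpha$-competitive policy meets its guarantee on every realization, and hence also in expectation. Comparing with \eqref{eq:off} yields
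\[
\alpha\geq L\cdot\frac{\mu-1/m}{1+1/m}\geq\mu L\cdot\frac{m-1}{m+1}.
\]
Letting $H\to\infty$ when $\theta>1$ completes the proof. \qed

\subsection{At Most $n$ Arrivals per Slot}\label{app:rate}
Let $\theta=1$. Present each burst over $w=\lceil B/n\rceil$ slots, and count each waiting time from the last slot of the burst. Equations \eqref{eq:off} and \eqref{eq:identity} are unchanged.

We have $w\leq g_l$ for every $l$. So at most $w+2\sum_{l>j}Z_lg_l$ transmission phases pass after the final burst of level $j$ begins. Moreover,
\[
w\sum_jk_j\leq\frac{2B}{N}\cdot\frac{N}{\rho-1}\leq\frac Bm .
\]
Thus \eqref{eq:drain} holds with $1+3/m$ in place of $1+1/m$, and $\alpha\geq L(m-1)/(m+3)$. This suffices for Theorem \ref{thm:main}.

\section{Proof of Sufficiency in Theorem \ref{thm:values}}\label{app:values}
As before, we run the mechanism with no limit on the buffer.

\subsection{The Buffer Never Overflows}
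Put $\Lambda=(C+2)(1+\ln\theta)$, so that $\Lambda\leq B$ by \eqref{eq:bufferV}. Fix a moment. Call a set of stored packets \emph{nested} if each member, on its arrival, had all earlier members in its window.

\begin{lemma}\label{lem:nested}
A nested set has at most $\Lambda$ members.
\end{lemma}
\begin{proof}
Order the members by arrival, and let $S_k$ be the total value of the first $k$, divided by $C$. Member $k+1$ faced a price of at least $S_k$ and was accepted. Hence $S_k<\theta$, and
\[
S_{k+1}\geq S_k+\frac{\max\{1,S_k\}}{C}.
\]
Let $\Psi(S)=\int_0^Sdx/\max\{1,x\}$, which is the inverse of the solution of $\psi'=\max\{1,\psi\}$, $\psi(0)=0$. On the interval from $S_k$ to $S_k+\max\{1,S_k\}/C$, we have $\max\{1,x\}\leq(1+1/C)\max\{1,S_k\}$. So $\Psi(S_{k+1})-\Psi(S_k)\geq1/(C+1)$.

If the set has $z$ members, then $(z-1)/(C+1)\leq\Psi(S_{z-1})\leq\Psi(\theta)=1+\ln\theta$. This gives $z\leq\Lambda$.
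\end{proof}

The following sets are nested.
\begin{enumerate}
\item \emph{The packets of one queue.} A window always contains the whole queue that the packet joins.
\item \emph{The packets at position $1$.} A member that arrived $u$ transmission phases ago found $q=u$. The earlier members were then at position $u+1\leq\max\{1,Tu\}$.
\item \emph{The packets at positions in $(y,Ty]$, for an integer $y\geq1$.} A member that arrived $u$ transmission phases ago found $q\geq y+u$. The earlier members were then at positions at most $Ty+u\leq Tq$.
\end{enumerate}
By the first two cases, no position exceeds $\Lambda$, and at most $M=\min\{n,\Lambda\}\leq N$ queues are nonempty. Let $y_0=\lfloor\Lambda/M\rfloor\geq1$. The positions up to $y_0$ hold at most $My_0\leq\Lambda$ packets. Since $\Lambda/y_0\leq2M$, the remaining positions are covered by $\lceil\log_T(2M)\rceil$ sets of the third kind. The occupancy is therefore at most $\Lambda(2+\log_T(2N))$, which is at most $B$ by \eqref{eq:bufferV}.

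\subsection{Primal-Dual Analysis}
Let $\pi(r)$ be the value sent by the policy in slot $r$, divided by $C$. The packets accepted by both the policy and the optimum have total value at most $\Won$. Consider any other packet of the optimum. Suppose that it has value $v$, arrives in slot $t$ for port $i$, finds $q$ packets in the online queue, and is sent by the optimum in slot $s$. The policy rejected it, so $v\leq p$. Let $\tau=\max\{1,Tq\}$.

\underline{Case 1: $s\geq t+\tau-1$.} The policy sends every packet of the window during $[t,s]$, so $v\leq p\leq\pi[t,s]$. The packet occupies the offline buffer throughout $[t,s]$, and that buffer holds at most $B$ packets. Hence the packets of this case have total value at most $B\sum_r\pi(r)=(B/C)\Won$.

\underline{Case 2: $s<t+\tau-1$.} Then $q\geq1$. Let $[a,a+\ell)$ be the maximal run of slots that contains $t$ and in which the online port $i$ is busy. We have $t+q\leq a+\ell$, and so $a\leq s<t+Tq\leq a+T\ell$. The optimum sends at most $T\ell$ packets through port $i$ during $[a,a+T\ell)$, each of value at most $\theta$. During the run, the policy sends $\ell$ packets through this port, each of value at least $1$. Summing over all runs and ports, the packets of this case have total value at most $\theta T\,\Won$.

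Adding the three bounds gives $\Wopt\leq(1+\theta T+B/C)\Won$. \qed

\end{document}
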